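\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{questions}[theorem]{Questions}
\newtheorem{claim}{Claim}

\newcommand{\bB}{\mathbb B}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\RO}{RO}

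\title{Level by Level Inequivalence with Many Supercompact Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a proper class of supercompact cardinals is consistent with level by level inequivalence: every measurable cardinal that is not supercompact is $\lambda$-strongly compact but not $\lambda$-supercompact for some $\lambda$. The earlier models of this statement have a single supercompact cardinal. In fact, any class of supercompact cardinals that contains none of its limit points can be made exactly the class of supercompact cardinals in such a model, so no additional large cardinals are needed. The proof combines a trial by fire with $\kappa$-complete ultrafilters on Cohen algebras. We also show that the gap between the two degrees can always be made to contain a measurable cardinal.
\end{abstract}

\tableofcontents

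\section{Introduction}

Many large cardinal notions ask for an ultrafilter or an embedding at every level $\lambda$, and so come with a hierarchy of degrees. Two such notions can be compared globally, by asking which cardinals have them, or locally, by asking how far each cardinal climbs in each hierarchy.

For strong compactness and supercompactness, $\mathsf{ZFC}$ decides little about the global question. Menas \cite{Menas74} showed that the least measurable limit of strongly compact cardinals is strongly compact but not supercompact. Magidor \cite{Magidor} showed that the least strongly compact cardinal can be the least measurable cardinal, and that it can be the least supercompact cardinal.

The local question has two extreme answers. The two degrees might agree whenever Menas' argument allows it, or they might disagree at every measurable cardinal that is not fully supercompact. These are called \emph{level by level equivalence} and \emph{level by level inequivalence}. The work closest to ours is the following.
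\begin{itemize}
\item Apter and Shelah \cite{AS} force level by level equivalence over any model of $\mathsf{GCH}$, keeping all of its supercompact cardinals.
\item Apter \cite{A02} obtains level by level inequivalence in a universe of restricted size with a supercompact cardinal.
\item In \cite{A11}, he obtains it with one supercompact cardinal and finitely many measurable cardinals above it.
\item In \cite{A12,A13}, he combines it with control of the continuum function and with indestructible strong compactness.
\end{itemize}
For one supercompact cardinal, the consistency strength is known exactly.

\begin{theorem}[Apter \cite{A17}]
The existence of a supercompact cardinal is equiconsistent with the existence of a supercompact cardinal together with level by level inequivalence.
\end{theorem}

So equivalence is compatible with any number of supercompact cardinals. As far as I know, every published model of inequivalence has only one, and whether there can be more has remained open. We show that there can be a proper class. Call a class $\K$ of ordinals \emph{discrete} if $\sup(\K\cap\kappa)<\kappa$ for all $\kappa\in\K$.

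\begin{theorem}[Main Theorem]\label{main}
Let $\K$ be a discrete class of supercompact cardinals. There is a class forcing extension in which the supercompact cardinals are exactly the members of $\K$, and level by level inequivalence holds.
\end{theorem}

The ground model is otherwise arbitrary. If it has no supercompact limit of supercompact cardinals, we may take $\K$ to be the class of all of its supercompact cardinals. A small change to the proof also makes the gaps between the degrees large.

\begin{corollary}[Side Result]\label{side}
The following are equiconsistent over $\mathsf{ZFC}$.
\begin{enumerate}
\item There is a proper class of supercompact cardinals.
\item There is a proper class of supercompact cardinals, and level by level inequivalence holds.
\item There is a proper class of supercompact cardinals, and for every other measurable $\delta$ there are $\delta<\lambda<\eta$, with $\eta$ measurable, such that $\delta$ is $\eta$-strongly compact but not $\lambda$-supercompact.
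\end{enumerate}
\end{corollary}

\subsection{Background}

We work in G\"odel--Bernays set theory with global choice, which is conservative over $\mathsf{ZFC}$. Recall that $\delta$ is \emph{$\lambda$-strongly compact} if $P_\delta\lambda$ carries a fine $\delta$-complete ultrafilter, and \emph{$\lambda$-supercompact} if it carries a normal one. See \cite{Kanamori} for these notions and \cite{Cummings} for iterated forcing and the lifting of embeddings.

\begin{definition}\label{split}
A cardinal $\delta$ is \emph{split at $\lambda$} if $\lambda>\delta$ is regular and $\delta$ is $\lambda$-strongly compact but not $\lambda$-supercompact. It is \emph{split below $\rho$} if it is split at some $\lambda<\rho$. \emph{Level by level inequivalence} says that every measurable cardinal that is not supercompact is split at some $\lambda$.
\end{definition}

Whether $\delta$ is split below $\rho$ depends only on $V_{\rho+\omega}$.

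\begin{definition}
A poset is \emph{densely $\mu$-closed} if it has a dense subset $D$ such that every directed family in $D$ indexed by an ordinal below $\mu$ has a lower bound in $D$. It is \emph{nearly $\alpha$-closed} if it is densely $\mu$-closed for every $\mu<\alpha$.
\end{definition}

Both properties pass to finite products and to the cone below a condition. For a cardinal $\mu$, a densely $\mu$-closed poset adds no sequences of ordinals of length less than $\mu$. We use four standard facts.

\begin{lemma}\label{facts}\hfill
\begin{enumerate}
\item \textup{(Small forcing \cite{LS,Hamkins})} Let $\delta$ be inaccessible and $\lambda\ge\delta$. Forcing of size less than $\delta$ neither creates nor destroys the measurability, $\lambda$-strong compactness or $\lambda$-supercompactness of $\delta$.
\item \textup{(Easton's lemma)} Let $\mu$ be regular, $\bH$ be $\mu$-cc and $\bR$ be densely $\mu$-closed. Then $\bH$ remains $\mu$-cc in $V^{\bR}$, and $\bR$ adds no sequences of ordinals of length less than $\mu$ over $V^{\bH}$.
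\item \textup{(Laver \cite{Laver})} If $\kappa$ is supercompact, there is $\ell_\kappa:\kappa\to V_\kappa$ such that for every $x$ and all large enough $\theta$ there is $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\theta$, ${}^\theta M\subseteq M$ and $j(\ell_\kappa)(\kappa)=x$.
\item If $\delta<\kappa\le\lambda$, $\delta$ is ${<}\kappa$-supercompact and $\kappa$ is $\lambda$-supercompact, then $\delta$ is $\lambda$-supercompact.
\end{enumerate}
\end{lemma}

For (4), let $j:V\to M$ witness that $\kappa$ is $\lambda$-supercompact. Then $\delta$ is $\lambda$-supercompact in $M$. Every $X\subseteq P_\delta\lambda$ equals $\{x:j[x]\in j(X)\}$ and so lies in $M$, and likewise for functions $P_\delta\lambda\to\lambda$. Hence the measure of $M$ is a normal fine measure in $V$.

\subsection{Limiting results}

Infinitely many supercompact cardinals force a configuration that a single one does not.

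\begin{result}\label{limit}
Assume level by level inequivalence. Let $\kappa_0<\kappa_1<\cdots$ be supercompact with supremum $\nu$. Then there is an elementary $j:V\to M$ such that, in $M$, every $\kappa_n$ is ${<}\nu$-supercompact and $\nu^+$-strongly compact, but no $\kappa_n$ is $\nu^+$-supercompact.
\end{result}
\begin{proof}
Among the normal fine measures $U$ on the sets $P_{\kappa_n}(\nu^+)$, $n<\omega$, choose one with $j_U(\nu)$ least, and let $j=j_U:V\to M$. Since $V_\nu\subseteq M$, each $\kappa_m$ is ${<}\nu$-supercompact in $M$.

Suppose that $M$ has a normal fine measure $U'$ on some $P_{\kappa_m}(\nu^+)$. This set has size $\nu^+$ by Solovay's theorem, so $M$ contains every function from it to the ordinals. Thus $U'$ is a normal fine measure in $V$, and $M$ computes $j_{U'}(\nu)$ correctly. It follows that $j_{U'}(\nu)<((2^{\nu^+})^+)^M<j(\nu)$, against the choice of $U$.

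By inequivalence in $M$, each $\kappa_m$ is split there at some regular $\lambda\ge\nu$. As $\nu$ is singular, $\lambda\ge\nu^+$.
\end{proof}

The usual way to keep strong compactness while losing supercompactness is an argument of Magidor, presented in \cite{AC}. It follows a supercompactness embedding by one further ultrapower for each cardinal that needs attention, and so it handles finitely many cardinals. Result~\ref{limit} says that we must handle infinitely many at once. The next section collects the tools that let us do so.

\section{Killing Measurables and Averaging Ultrafilters}

We destroy measurability in a way that can be undone later, following an idea of Kunen \cite{Kunen}.

\begin{definition}
Let $\alpha$ be inaccessible and $\rho>\alpha$.
\begin{itemize}
\item $\bS(\alpha)$ consists of the functions $s:\beta\to2$, $\beta<\alpha$, such that $s^{-1}\{1\}\cap\gamma$ is nonstationary in $\gamma$ for every inaccessible $\gamma\le\beta$.
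\item $\bT(\alpha)$ consists of $(\emptyset,\emptyset)$ and the pairs $(s,d)$ where $s\in\bS(\alpha)$, $d$ is a closed bounded subset of $\alpha$, $\dom s=\max(d)+1$, and $s$ is $0$ on $d$.
\item $\bB(\alpha,\rho)=\Add(\alpha,\rho)\times\bS(\alpha)$, where $\Add(\alpha,\rho)$ adds $\rho$ Cohen subsets of $\alpha$.
\end{itemize}
The first two posets are ordered by end-extension.
\end{definition}

\begin{lemma}\label{posets}
Let $\alpha$ be inaccessible.
\begin{enumerate}
\item $\bS(\alpha)$ and $\bT(\alpha)$ have size $\alpha$ and depend only on $V_\alpha$. The poset $\bT(\alpha)$ is ${<}\alpha$-directed closed, and $(s,d)\mapsto s$ is a projection to $\bS(\alpha)$.
\item For an infinite cardinal $\mu<\alpha$, the $s\in\bS(\alpha)$ with $\dom s>\mu$ form a dense set in which directed families of size at most $\mu$ have lower bounds. So $\bS(\alpha)$ is nearly $\alpha$-closed.
\item $\bS(\alpha)$ adds a stationary $S\subseteq\alpha$, and $\alpha$ is not measurable in any further extension in which $S$ is still stationary.
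\item Let $\bR$ be nearly $\alpha$-closed. Then $\bR\times\bS(\alpha)$ forces that $\alpha$ is not measurable, and $\bR\times\bB(\alpha,\rho)$ forces that there is no measurable cardinal in $[\alpha,\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both posets, directed families are chains.

(1) Given a short chain in $\bT(\alpha)$ with no least element, let $\beta$ be the supremum of the lengths. Take unions, put $\beta$ into the closed set, and give it the value $0$. The closed set witnesses nonstationarity at $\beta$. For the projection, if $s'\le s$, extend $s'$ by one more $0$ and add that position to $d$.

(2) The union of such a family either belongs to the family or has a domain $\beta>\mu$ of cofinality at most $\mu$. Such a $\beta$ is not inaccessible, so the union is a condition.

(3) Let $S$ be the set on which the generic function is $1$. Given a name $\dot C$ for a club and a condition $s_0$, build $s_0\ge s_1\ge\cdots$ such that $s_{n+1}$ forces a point of $\dom s_{n+1}\setminus\dom s_n$ into $\dot C$. Let $\beta$ be the supremum of the domains. Then $\bigcup_ns_n\cup\{(\beta,1)\}$ forces $\beta\in\dot C\cap S$. So $S$ is stationary. It reflects at no inaccessible below $\alpha$, in this model or any larger one, whereas every stationary subset of a measurable cardinal reflects at an inaccessible.

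(4) Neither $\bR$ nor $\Add(\alpha,\rho)$ changes $V_\alpha$. So we may force with $\bS(\alpha)$ last and apply (3). After forcing with $\Add(\alpha,\rho)$, no cardinal in $(\alpha,\rho)$ is a strong limit.
\end{proof}

Write $\RO(\bB)$ for the Boolean completion of a poset $\bB$. A complete ultrafilter on it lets us bring a generic ultrafilter back to the ground model, at the cost of normality.

\begin{lemma}[Averaging]\label{average}
Let $\mathcal A$ be a $\kappa$-complete field of subsets of $P_\kappa\lambda$ containing the sets $\{x:\xi\in x\}$, $\xi<\lambda$. Suppose that $\RO(\bB)$ carries a $\kappa$-complete ultrafilter $E$. Suppose also that $\bB$ forces $\dot U$ to be a fine ultrafilter on $\mathcal A$ that is closed under intersections of ground model sequences of length less than $\kappa$. Then there is a fine $\kappa$-complete ultrafilter on $\mathcal A$.
\end{lemma}
\begin{proof}
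The map $X\mapsto[\![\check X\in\dot U]\!]$ is a $\kappa$-complete homomorphism from $\mathcal A$ to $\RO(\bB)$, and it sends each $\{x:\xi\in x\}$ to $1$. Take the preimage of $E$.
\end{proof}

We need two sources of such ultrafilters $E$. The first is a local form of the known fact that strong compactness gives complete ultrafilters on distributive algebras; see \cite{HS}.

\begin{lemma}\label{distributive}
Let $N$ be an inner model of $\mathsf{ZFC}$ closed under ${<}\kappa$-sequences. In $N$, let $\mathfrak B$ be a ${<}\kappa$-distributive complete Boolean algebra of size at most $\lambda$. If there is a fine $\kappa$-complete ultrafilter $U$ on $\mathcal P(P_\kappa\lambda)\cap N$, then $\mathfrak B$ carries a $\kappa$-complete ultrafilter.
\end{lemma}
\begin{proof}
In $N$, enumerate $\mathfrak B$ as $\{b_\xi:\xi<\lambda\}$. For $x\in P_\kappa\lambda$, use distributivity to choose $a_x>0$ such that $a_x\le b_\xi$ or $a_x\le-b_\xi$ for each $\xi\in x$. Let $E=\{b:\{x:a_x\le b\}\in U\}$. This is a $\kappa$-complete proper filter because $U$ is, and it is an ultrafilter because $U$ is fine.
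\end{proof}

The second is the part of Magidor's argument \cite{AC} that we keep.

\begin{lemma}\label{magidor}
If $\kappa$ is measurable and $2^\kappa=\kappa^+$, then $\RO(\bS(\kappa))$ carries a $\kappa$-complete ultrafilter.
\end{lemma}
\begin{proof}
Let $i:V\to N$ be the ultrapower by a normal measure on $\kappa$, and list the dense open subsets of $\bS(\kappa)$ as $\langle D_\xi:\xi<\kappa^+\rangle$. Since ${}^\kappa N\subseteq N$, Lemma~\ref{posets}(2) in $N$ lets us build a descending sequence of conditions $s_\xi\in i(D_\xi)$, $\xi<\kappa^+$, of length greater than $\kappa$. Viewing the elements of $\RO(\bS(\kappa))$ as regular open sets, let $E=\{b:\exists\xi\ (s_\xi\in i(b))\}$. This is an ultrafilter because $b\cup-b$ is dense open. It is $\kappa$-complete because $\kappa^+$ is regular and $i$ has critical point $\kappa$.
\end{proof}

\section{The Forcing Argument}

We now prove Theorem~\ref{main}. The $\mathsf{GCH}$ can be forced while preserving all supercompact cardinals \cite{Menas76}, so we assume that $2^\kappa=\kappa^+$ for $\kappa\in\K$.

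The preparation is a Laver iteration that accepts a guess only if the guess leaves every nearby measurable cardinal split. It is a trial by fire in the sense of Apter and Hamkins \cite{AH}: if some $\kappa\in\K$ lost its supercompactness, this loss would make the very guess that restores it acceptable. The outline is as follows.
\begin{enumerate}
\item[i.] Define an iteration $\bP$ after which every measurable cardinal is split. It kills the measurability of each $\kappa\in\K$. Define a larger forcing $\bF$ that also undoes these killings, and show that the measurables outside $\K$ stay split.
\item[ii.] Show that each $\kappa\in\K$ is strongly compact in $V^{\bF}$.
\begin{itemize}
\item One acceptable guess revives no member of $\K$ above $\kappa$. It yields a $\kappa$-complete ultrafilter on $\RO(\bB(\kappa,\rho))$.
\item Another revives all of them below $\rho$ and then covers them up with $\bB(\kappa,\rho)$. We average the resulting generic measure by that ultrafilter.
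\end{itemize}
\item[iii.] Show that a least failure of supercompactness in $\K$ would split every member of $\K$ in an interval, and derive a contradiction.
\end{enumerate}

\subsection{The preparation}

Choose a Laver function $\ell_\kappa$ for each $\kappa\in\K$. Let $\ell(\alpha)=\ell_\kappa(\alpha)$ if $\kappa\in\K$ and $\sup(\K\cap\kappa)<\alpha<\kappa$, and let $\ell(\alpha)=\emptyset$ for all other $\alpha$.

\begin{definition}\label{admissible}
Let $\alpha$ be inaccessible and $\rho>\alpha$. A poset is \emph{$(\alpha,\rho)$-admissible} if it is nearly $\alpha$-closed and forces that every measurable cardinal in $[\alpha,\rho)$ is split below $\rho$.
\end{definition}

By Lemma~\ref{posets}, $\bB(\alpha,\rho)$ is always $(\alpha,\rho)$-admissible.

\begin{definition}[The Preparation]\label{prep}
By recursion we define the \emph{stages}, an ordinal $\rho_\alpha>\alpha$ for each stage $\alpha$, and an Easton support iteration $\bP=\langle\bP_\alpha,\dot\bQ_\alpha\rangle$ that acts only at the stages. An inaccessible $\alpha$ is a stage if $\rho_\beta<\alpha$ for every stage $\beta<\alpha$. There are two kinds.
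\begin{enumerate}
\item The stage $\alpha$ is \emph{guessing} if $\ell(\alpha)=(\dot\bQ,\rho)$, where $\rho>\alpha$ is a singular $\beth$-fixed point and $\dot\bQ\in V_{\rho+\omega}$ is a $\bP_\alpha$-name. Put $\rho_\alpha=\rho$. In $V[G_\alpha]$, let $\bQ_\alpha$ be the value of $\dot\bQ$ if that is an $(\alpha,\rho)$-admissible poset, and $\bB(\alpha,\rho)$ otherwise.
\item Otherwise $\alpha$ is \emph{plain}. Put $\rho_\alpha=\alpha+1$, and let $\bQ_\alpha=\bS(\alpha)$ as computed in $V[G_\alpha]$.
\end{enumerate}
\end{definition}

The recursion refers only to $\ell$. Every inaccessible lies in $[\alpha,\rho_\alpha)$ for exactly one stage $\alpha$. Every $\kappa\in\K$ is a plain stage, since $\ell[\kappa]\subseteq V_\kappa$ and $\ell(\kappa)=\emptyset$. Each stage $\alpha$ is still inaccessible in $V[G_\alpha]$. This is clear if the stages are bounded below $\alpha$, and otherwise it follows inductively from Lemma~\ref{closure} below.

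\begin{definition}\label{revive}
Let $\J\subseteq\K$. A condition in $\bF^{\J}$ is a function $f$ whose domain is a set of stages, bounded below every inaccessible. For $\alpha\in\dom f$, the value $f(\alpha)$ is a $\bP_\alpha$-name for an element of $\bT(\alpha)$ if $\alpha\in\J$, and for an element of $\bQ_\alpha$ otherwise.

Let $\pi(f)\in\bP$ be obtained by replacing $f(\alpha)$, for $\alpha\in\J$, with a name for its first coordinate. Put $f'\le f$ if $\dom f\subseteq\dom f'$ and $\pi(f')\rest\alpha\Vdash f'(\alpha)\le f(\alpha)$ for every $\alpha\in\dom f$.
\end{definition}

Thus $\bF^\emptyset=\bP$, and our final forcing is $\bF=\bF^{\K}$. The point is that $f(\alpha)$ is a $\bP_\alpha$-name, so later stages never see the clubs added at members of $\J$. By Lemma~\ref{posets}(1), applied in each coordinate, forgetting clubs is a projection $\bF^{\J}\to\bF^{\J'}$ whenever $\J'\subseteq\J$. We write $F^{\J}$ and $G=F^\emptyset$ for the generic filters, and subscripts for restrictions.

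As usual, names are taken from a fixed set that represents all names for elements of the iterand. So $\bF^{\J}_{\alpha+1}\in V_\eta$ for each stage $\alpha$ and each $\beth$-fixed point $\eta>\rho_\alpha$. In particular $\bF^{\J}_\alpha\subseteq V_\alpha$ for every stage $\alpha$.

For $\beta\le\gamma\le\Ord$, the tail $\bF^{\J}_{[\beta,\gamma)}$ consists of the conditions with domain in $[\beta,\gamma)$, where $f'\le f$ if $p\cup f'\le p\cup f$ for some $p\in G_\beta$. (Here $p$ is used only to evaluate names.) The tail is defined in $V[G_\beta]$, so the usual factorization gives
\begin{equation}\label{factor}
V[F^{\J}_\gamma]=V[G_\beta][H_\beta\times F^{\J}_{[\beta,\gamma)}],
\end{equation}
where $H_\beta$ is generic for the quotient $\bH_\beta=\bF^{\J}_\beta/G_\beta$.

\begin{lemma}\label{closure}
Let $\alpha$ be the least stage $\ge\beta$. In $V[G_\beta]$, the tail $\bF^{\J}_{[\beta,\gamma)}$ is nearly $\alpha$-closed. If $\alpha\in\J$, it is densely $\alpha$-closed.
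\end{lemma}
\begin{proof}
Fix $\mu<\alpha$, or $\mu=\alpha$ if $\alpha\in\J$. Each iterand at a stage $\xi\ge\alpha$ is forced to be densely $\mu$-closed, so fix a $\bP_\xi$-name $\dot D_\xi$ for a witness. Let $D$ be the set of tail conditions $f$ such that each $f(\xi)$ is forced to lie in $\dot D_\xi$. It is dense, because we may strengthen all coordinates at once.

Suppose $p\in\bP_\beta$ forces that $\langle\dot f_i:i<\eta\rangle$ is a directed family in $D$, where $\eta<\mu$. Since $|\bP_\beta|\le\alpha$, the $\dot f_i$ have at most $\alpha$ possible values in all. The union $X$ of their domains lies in $[\alpha,\gamma)$, so it is bounded below every inaccessible. For $\xi\in X$, let $f^*(\xi)$ name an element of $\dot D_\xi$ that is a lower bound of $\{f_i(\xi):\xi\in\dom f_i\}$ whenever this family is directed.

By induction on $\xi$, a generic filter for $\bP_\xi$ that contains $p\cup\pi(f^*)\rest\xi$ contains every $\pi(f_i)\rest\xi$. So the family at $\xi$ is directed in that extension, and $f^*(\xi)$ is a lower bound. Hence $p$ forces that $f^*\in D$ is below every $\dot f_i$.
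\end{proof}

By \eqref{factor} and Lemma~\ref{closure}, if there is a proper class of stages, then $\bF^{\J}$ is a set forcing followed by the product of a set forcing with an arbitrarily closed class forcing. So it preserves $\mathsf{ZFC}$, just as Easton's forcing does.

Call $\rho$ a \emph{cutpoint} if it is a singular $\beth$-fixed point of $V$ and $\rho_\alpha<\rho$ for every stage $\alpha<\rho$. The cutpoints are unbounded in $\Ord$ and in each $\kappa\in\K$. If $\rho$ is a cutpoint, then $|\bF^{\J}_\rho|\le2^\rho$.

\begin{corollary}\label{local}
Suppose that $\beta=\alpha+1$ and $\rho=\rho_\alpha$ for a stage $\alpha$, or that $\beta=\rho$ is a cutpoint. For $\gamma\ge\beta$, the models $V[F^{\J}_\beta]$ and $V[F^{\J}_\gamma]$ have the same $V_{\rho+\omega}$ and the same $\rho$-sequences of ordinals.
\end{corollary}
\begin{proof}
If there is no stage $\ge\beta$, the models are equal. Otherwise the least such stage is an inaccessible above both $\rho$ and $|\bF^{\J}_\beta|$. Apply Lemma~\ref{closure} and Easton's lemma to \eqref{factor}.
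\end{proof}

\begin{result}\label{others}
Let $\J\subseteq\K$, let $\alpha$ be a stage, and let $\alpha<\gamma\le\Ord$. In $V[F^{\J}_\gamma]$, every measurable cardinal in $[\alpha,\rho_\alpha)\setminus\J$ is split below $\rho_\alpha$.
\end{result}
\begin{proof}
By Corollary~\ref{local} we may assume that $\gamma=\alpha+1$.

Suppose $\alpha$ is guessing. Then $\ell(\alpha)\ne\emptyset$, so $\K\cap[\beta,\alpha]=\emptyset$ for some $\beta<\alpha$. Hence $V[F^{\J}_{\alpha+1}]=V[G_{\alpha+1}][H_\beta]$, and $|\bH_\beta|<\alpha$. The conclusion holds in $V[G_{\alpha+1}]$ because $\bQ_\alpha$ is admissible, and it survives the small forcing $\bH_\beta$.

Suppose $\alpha$ is plain and $\alpha\notin\J$. We show that $\alpha$ is not measurable. We may assume that $\alpha$ is Mahlo in $V$. Then $\bF^{\J}_\alpha$ is $\alpha$-cc by the usual pressing down argument for Easton supports, so $\bH_\alpha$ is $\alpha$-cc in $V[G_\alpha]$. By Easton's lemma it remains $\alpha$-cc after forcing with $\bT(\alpha)$, and hence after forcing with the projection $\bS(\alpha)$. So the set $S$ added at stage $\alpha$ is stationary in $V[G_\alpha][S][H_\alpha]=V[F^{\J}_{\alpha+1}]$, and Lemma~\ref{posets}(3) applies.
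\end{proof}

In particular, every measurable cardinal of $V[F]$ outside $\K$ is split, and so is not supercompact. It remains to show that the members of $\K$ are supercompact in $V[F]$.

\subsection{Strong compactness}

Fix $\kappa\in\K$, and write
\[
W=V[G_\kappa],\qquad W^*=V[F^{\K\setminus\kappa}]=W[F_{[\kappa,\Ord)}].
\]
Let $T$ be the generic for $\bT(\kappa)$. Because $\K$ is discrete, $V[F]$ is an extension of $W^*$ by forcing of size less than $\kappa$. So the two models agree about which cardinals $\ge\kappa$ are measurable, and about their degrees of strong compactness and supercompactness.

By Lemma~\ref{closure}, $W^*$ and $W$ have the same ${<}\kappa$-sequences of ordinals. By Corollary~\ref{local}, $W^*$ and $W[T]$ have the same $V_{\kappa+\omega}$ and the same $\kappa$-sequences of ordinals. Since $\bP_\kappa$ and $\bT(\kappa)$ have size $\kappa$, it follows that $2^\kappa=\kappa^+$ in $W^*$.

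All our measures come from the following form of Laver's argument \cite{Laver}.

\begin{lemma}[Lifting]\label{lift}
Let $\kappa\le\lambda<\rho$, where $\rho$ is a singular $\beth$-fixed point. In $W$, let $\bQ$ be $(\kappa,\rho)$-admissible and $\bR$ be densely $\kappa$-closed, both of size at most $2^\rho$. Let $K\subseteq\bQ$ be generic over $W$, and suppose that $R\in W[K]$ is generic for $\bR$ over $W$. Then $W[K]$ contains a fine ultrafilter on $\mathcal P(P_\kappa\lambda)\cap W[R]$ that is $\kappa$-complete and normal for sequences in $W[R]$.
\end{lemma}
\begin{proof}
Replacing $\bQ$ by an isomorphic copy, we may assume that it has a name $\dot\bQ\in V_{\rho+\omega}$. Let $\mu=|V_{\rho+\omega}|^+$, and let $\theta>\mu$ be a $\beth$-fixed point. Take $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\theta$, ${}^\theta M\subseteq M$ and $j(\ell_\kappa)(\kappa)=(\dot\bQ,\rho)$.

In $M$, $\kappa$ is a guessing stage of $j(\bP_\kappa)$. Since $V_\theta\subseteq M$, the poset $\bQ$ is $(\kappa,\rho)$-admissible in $M[G_\kappa]$, so it is the forcing used at that stage. Any later stage is an inaccessible of $M$ above $\rho$, and hence above $\mu$. By Lemma~\ref{closure}, the rest of $j(\bP_\kappa)$ is densely $\mu$-closed in $M[G_\kappa][K]$. This also holds in $W[K]$, in which $M[G_\kappa][K]$ is closed under $\theta$-sequences.

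Force over $W[K]$ to add a generic $K'$ for the rest of $j(\bP_\kappa)$, and lift $j$ to
\[
j:W\to M'=M[G_\kappa][K][K'].
\]
The model $M'$ is closed under ${<}\mu$-sequences in $W[K][K']$. Let $D\subseteq\bR$ witness that $\bR$ is densely $\kappa$-closed. Then $j[R\cap D]\in M'$ is a directed subset of $j(D)$ of size less than $j(\kappa)$, so it has a lower bound. Force with $j(\bR)$ below that bound to add $R'$, and lift again to $j:W[R]\to M'[R']$. Put
\[
U=\{X\in\mathcal P(P_\kappa\lambda)\cap W[R]:j[\lambda]\in j(X)\}.
\]
This is a fine ultrafilter, and it is $\kappa$-complete and normal for sequences in $W[R]$. The set $\mathcal P(P_\kappa\lambda)\cap W[R]$ has size less than $\mu$ in $W[K]$, and both $K'$ and $R'$ were added by densely $\mu$-closed forcing. Hence $U\in W[K]$.
\end{proof}

\begin{result}\label{compact}
The cardinal $\kappa$ is strongly compact in $W^*$, and hence in $V[F]$.
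\end{result}
\begin{proof}
We apply Lemma~\ref{lift} three times.

\begin{claim}\label{meas}
In $W^*$, $\kappa$ is measurable.
\end{claim}
\begin{proof}
Suppose not. Then $\kappa$ is not measurable in $W[T]$, and some $t\in T$ forces this over $W$. Let $\rho$ be the least $\beth$-fixed point above $\kappa$. There are no inaccessibles in $(\kappa,\rho)$, so the cone of $\bT(\kappa)$ below $t$ is $(\kappa,\rho)$-admissible. Apply Lemma~\ref{lift} with this cone as both $\bQ$ and $\bR$, and with $\lambda=\kappa$. It shows that $\kappa$ is measurable in $W[T]$, a contradiction.
\end{proof}

\begin{claim}\label{partial}
For every $\lambda\ge\kappa$, $W^*$ contains a fine $\kappa$-complete ultrafilter on $\mathcal P(P_\kappa\lambda)\cap W[T]$.
\end{claim}
\begin{proof}
Take a cutpoint $\rho>\lambda$, and in $W$ let
\[
\bQ=\bF^{\{\kappa\}}_{[\kappa,\rho)}\times\bS(\kappa).
\]
We check that $\bQ$ is $(\kappa,\rho)$-admissible. It is nearly $\kappa$-closed. By Result~\ref{others} with $\J=\{\kappa\}$, the first factor forces that every measurable cardinal in $(\kappa,\rho)$ is split below $\rho$. The second factor has size $\kappa$, so it preserves this statement. By Lemma~\ref{posets}(4), it also makes $\kappa$ non-measurable.

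Now $W^*$ contains the projection $F^{\{\kappa\}}_{[\kappa,\rho)}$ of $F_{[\kappa,\rho)}$. Let $S'$ be any generic for $\bS(\kappa)$ over $W^*$. Apply Lemma~\ref{lift} with $K=F^{\{\kappa\}}_{[\kappa,\rho)}\times S'$ and $R=T$. We obtain in $W^*[S']$ a fine ultrafilter on $\mathcal P(P_\kappa\lambda)\cap W[T]$. It is $\kappa$-complete for sequences in $W^*$, because the relevant short sequences lie in $W[T]$.

So $\bS(\kappa)$ forces over $W^*$ that such an ultrafilter exists. By Claim~\ref{meas} and Lemma~\ref{magidor}, $\RO(\bS(\kappa))$ carries a $\kappa$-complete ultrafilter in $W^*$. Lemma~\ref{average} proves the claim.
\end{proof}

\begin{claim}\label{cohen}
For every $\rho>\kappa$, the algebra $\RO(\bB(\kappa,\rho))$ of $W^*$ carries a $\kappa$-complete ultrafilter in $W^*$.
\end{claim}
\begin{proof}
The poset $\bB(\kappa,\rho)$ is the same in $W$, $W[T]$ and $W^*$. In each of them it is ${<}\kappa$-distributive and $\kappa^+$-cc. Since $W^*$ has the same $\kappa$-sequences of ordinals as $W[T]$, these two models have the same antichains in this poset, and so the same Boolean completion. Apply Lemma~\ref{distributive} in $W^*$ with $N=W[T]$, using Claim~\ref{partial} for a large enough $\lambda$.
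\end{proof}

Finally, let $\lambda\ge\kappa$ and take a cutpoint $\rho>\lambda$. In $W$, let
\[
\bR=\bF_{[\kappa,\rho)},\qquad\bQ=\bR\times\bB(\kappa,\rho).
\]
The poset $\bR$ is densely $\kappa$-closed by Lemma~\ref{closure}, and $\bQ$ is $(\kappa,\rho)$-admissible by Lemma~\ref{posets}(4). Let $B$ be any generic for $\bB(\kappa,\rho)$ over $W^*$. Apply Lemma~\ref{lift} with $R=F_{[\kappa,\rho)}$ and $K=R\times B$. By Corollary~\ref{local}, $W[R]$ contains every subset of $P_\kappa\lambda$ in $W^*$. So $\bB(\kappa,\rho)$ forces over $W^*$ that there is a fine ultrafilter on $\mathcal P(P_\kappa\lambda)\cap W^*$ which is $\kappa$-complete for sequences in $W^*$. By Claim~\ref{cohen} and Lemma~\ref{average}, $\kappa$ is $\lambda$-strongly compact in $W^*$.
\end{proof}

\subsection{Supercompactness}

Result~\ref{compact} holds for every member of $\K$, whether or not it is still supercompact. So any member of $\K$ that has lost its supercompactness is split, which is what the trial by fire needs.

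\begin{lemma}\label{trial}
Let $\kappa\in\K$, and let $\rho>\kappa$ be a cutpoint. Suppose that in $V[F]$ every member of $\K\cap[\kappa,\rho)$ is split below $\rho$. Then $\kappa$ is ${<}\rho$-supercompact in $V[F]$.
\end{lemma}
\begin{proof}
Define $W$ and $W^*$ from $\kappa$ as before. By the hypothesis and Result~\ref{others}, every measurable cardinal of $V[F]$ in $[\kappa,\rho)$ is split below $\rho$. The same holds in $W^*$ by Lemma~\ref{facts}(1), and then in $W[F_{[\kappa,\rho)}]$ by Corollary~\ref{local}. Let $f\in F_{[\kappa,\rho)}$ force it over $W$.

The cone of $\bF_{[\kappa,\rho)}$ below $f$ is densely $\kappa$-closed and $(\kappa,\rho)$-admissible. Apply Lemma~\ref{lift} with this cone as both $\bQ$ and $\bR$, and with $K=R$ given by $F_{[\kappa,\rho)}$. It shows that $\kappa$ is $\lambda$-supercompact in $W[F_{[\kappa,\rho)}]$ for every $\lambda\in[\kappa,\rho)$. This passes back to $W^*$ and to $V[F]$.
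\end{proof}

\begin{result}\label{super}
Every member of $\K$ is supercompact in $V[F]$.
\end{result}
\begin{proof}
Suppose not, and work in $V[F]$. Let $\lambda$ be the least cardinal such that some $\kappa\in\K$ with $\kappa\le\lambda$ is not $\lambda$-supercompact, and fix such a $\kappa$.

If $\kappa'\in\K\cap(\kappa,\lambda]$, then $\kappa$ is ${<}\kappa'$-supercompact by the minimality of $\lambda$. So $\kappa'$ is not $\lambda$-supercompact either, by Lemma~\ref{facts}(4). All members of $\K$ are strongly compact, so every member of $\K\cap[\kappa,\lambda]$ is split at $\lambda^+$.

Choose a cutpoint $\rho>\lambda^+$ that lies below the least member of $\K$ above $\lambda$, if there is one. By Lemma~\ref{trial}, $\kappa$ is $\lambda$-supercompact. This is a contradiction.
\end{proof}

Results~\ref{others} and~\ref{super} together prove Theorem~\ref{main}.

\section{Small Side Results}

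The preparation is not sensitive to the exact meaning of ``split'', and we can ask for much wider gaps.

\begin{definition}
A cardinal $\delta$ is \emph{widely split below $\rho$} if there are $\delta<\lambda<\eta<\rho$, with $\lambda$ regular and $\eta$ measurable, such that $\delta$ is $\eta$-strongly compact but not $\lambda$-supercompact. It is \emph{widely split} if this holds for some $\rho$.
\end{definition}

\begin{theorem}\label{wide}
Let $\K$ be a discrete proper class of supercompact cardinals. There is a class forcing extension in which the supercompact cardinals are exactly the members of $\K$, and every other measurable cardinal is widely split.
\end{theorem}
\begin{proof}
Replace ``split'' by ``widely split'' in Definition~\ref{admissible}. The proofs up to and including Lemma~\ref{trial} use only three features of the statement that $\delta$ is split below $\rho$: it depends only on $V_{\rho+\omega}$, it is invariant under forcing of size less than $\delta$, and it persists when $\rho$ increases. The new notion has all three, so only Result~\ref{super} needs a new proof.

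Work in $V[F]$, and take $\kappa$ and $\lambda$ as in that proof. Again no member of $\K\cap[\kappa,\lambda]$ is $\lambda$-supercompact. Let $\kappa_0<\kappa_1<\cdots$ be the first $\omega$ members of $\K$ above $\lambda$. Recall that a cardinal $\delta$ which is not a limit of measurable cardinals is not $2^\delta$-supercompact. There are two cases.
\begin{itemize}
\item Suppose some $\kappa_n$ is a limit of measurable cardinals, and take the least such $n$. Choose a measurable $\eta<\kappa_n$ above $\lambda^+$ and above $(2^{\kappa_m})^+$ for all $m<n$. Let $\rho$ be a cutpoint in $(\eta,\kappa_n)$.
\item Otherwise no $\kappa_n$ is $2^{\kappa_n}$-supercompact. Let $\rho=\sup_n\kappa_n$, which is a cutpoint.
\end{itemize}
All members of $\K$ are strongly compact. So in both cases every member of $\K\cap[\kappa,\rho)$ is widely split below $\rho$. The witness is $\eta$ in the first case, and a large enough $\kappa_n$ in the second. By Lemma~\ref{trial}, $\kappa$ is $\lambda$-supercompact, a contradiction.
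\end{proof}

\begin{proof}[Proof of Corollary~\ref{side}]
Statements (2) and (3) each include (1). Assuming (1), the supercompact cardinals that are not limits of supercompact cardinals form a discrete proper class. Theorem~\ref{main} gives a model of (2), and Theorem~\ref{wide} gives a model of (3).
\end{proof}

Two features of the Apter--Shelah theorem on equivalence are not matched here. The posets $\bB(\alpha,\rho)$ violate the $\mathsf{GCH}$. Also, discreteness is what makes $V[F]$ a small forcing extension of $W^*$, so our models have no supercompact limit of supercompact cardinals.

\begin{questions}\hfill
\begin{enumerate}
\item Is level by level inequivalence consistent with the $\mathsf{GCH}$ and infinitely many supercompact cardinals?
\item Is it consistent with a supercompact limit of supercompact cardinals?
\item Can it be forced while preserving cofinalities and a given discrete class of supercompact cardinals?
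\end{enumerate}
\end{questions}

\begin{thebibliography}{99}
\bibitem{A02} A.~W. Apter, \emph{On level by level equivalence and inequivalence between strong compactness and supercompactness}, Fund. Math. 171 (2002), 77--92.
\bibitem{A11} A.~W. Apter, \emph{Level by level inequivalence beyond measurability}, Arch. Math. Logic 50 (2011), 707--712.
\bibitem{A12} A.~W. Apter, \emph{Level by level inequivalence, strong compactness, and GCH}, Bull. Pol. Acad. Sci. Math. 60 (2012), 201--209.
\bibitem{A13} A.~W. Apter, \emph{Indestructible strong compactness and level by level inequivalence}, Math. Log. Q. 59 (2013), 371--377.
\bibitem{A17} A.~W. Apter, \emph{On the consistency strength of level by level inequivalence}, Arch. Math. Logic 56 (2017).
\bibitem{AC} A.~W. Apter and J.~Cummings, \emph{Identity crises and strong compactness}, J. Symbolic Logic 65 (2000), 1895--1910.
\bibitem{AH} A.~W. Apter and J.~D. Hamkins, \emph{Universal indestructibility}, Kobe J. Math. 16 (1999), 119--130.
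\bibitem{AS} A.~W. Apter and S.~Shelah, \emph{On the strong equality between supercompactness and strong compactness}, Trans. Amer. Math. Soc. 349 (1997), 103--128.
\bibitem{Cummings} J.~Cummings, \emph{Iterated forcing and elementary embeddings}, in Handbook of Set Theory, Springer, 2010, 775--883.
\bibitem{Hamkins} J.~D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. 180 (2003), 257--277.
\bibitem{HS} J.~D. Hamkins and D.~E. Seabold, \emph{Well-founded Boolean ultrapowers as large cardinal embeddings}, arXiv:1206.6075.
\bibitem{Kanamori} A.~Kanamori, \emph{The Higher Infinite}, 2nd ed., Springer, 2009.
\bibitem{Kunen} K.~Kunen, \emph{Saturated ideals}, J. Symbolic Logic 43 (1978), 65--76.
\bibitem{Laver} R.~Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978), 385--388.
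\bibitem{LS} A.~L\'evy and R.~M. Solovay, \emph{Measurable cardinals and the continuum hypothesis}, Israel J. Math. 5 (1967), 234--248.
\bibitem{Magidor} M.~Magidor, \emph{How large is the first strongly compact cardinal? or a study on identity crises}, Ann. Math. Logic 10 (1976), 33--57.
\bibitem{Menas74} T.~K. Menas, \emph{On strong compactness and supercompactness}, Ann. Math. Logic 7 (1974), 327--359.
\bibitem{Menas76} T.~K. Menas, \emph{Consistency results concerning supercompactness}, Trans. Amer. Math. Soc. 223 (1976), 61--91.
\end{thebibliography}

\end{document}
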